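\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\wgp}{\textsc{Wgp}}
\newcommand{\cwgp}{\textsc{C-Wgp}}
\newcommand{\fwgp}{\textsc{F-Wgp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{d_I}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}

\title{A Dichotomy for Near-Optimal Gathering in Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to gather packets at the sink of a multi-hop radio network. The known efficient algorithms for general topologies follow shortest paths and can waste a constant fraction of the network's capacity. We show that this loss is avoidable whenever the graph of node pairs within interference range excludes a fixed complete bipartite subgraph. For every $\eps>0$ we give an on-line algorithm of speed $1+\eps$, with polynomial expected running time, whose flow times are within a constant factor of optimal in every $\ell_p$ norm, including the maximum. We also give an approximation scheme for throughput and an asymptotic one for completion time.

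For interference radius one, the results classify all graph classes closed under subgraphs. If the class omits even one bipartite graph, our algorithms apply. Otherwise it is NP-hard to approximate the maximum flow time of $m$ packets within $m^{1-\eps}$ at any fixed speed below $3/2$.
\end{abstract}

\section{Introduction}

Much of the traffic in a sensor network or a wireless access network has a single destination, the base station. Packets reach it over several hops, and transmissions that are close to each other cannot take place together. A gathering algorithm must therefore choose both routes and transmission times.

When packets arrive continually, the natural measure of service is the time that a packet spends in the network, called its flow time. This measure is very sensitive: an algorithm that falls slightly short of the optimal throughput accumulates an unbounded backlog. It is therefore usual to give the algorithm faster transmitters than the optimum \cite{KP}. The extra speed that an algorithm needs tells us how much capacity it wastes. An algorithm is called \emph{scalable} if speed $1+\eps$ suffices for a constant competitive ratio, for every fixed $\eps>0$. We ask which networks admit efficient scalable algorithms.

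\medskip\noindent
\textbf{The Wireless Gathering Problem.}
In the Wireless Gathering Problem (\wgp) the network is a graph with a sink, and time is slotted. A transmission along an edge succeeds if no other sender is within distance $\di$ of the receiver. The case $\di=1$ is the classical radio network model. Packets cannot be merged. Following Bonifaci, Korteweg, Marchetti-Spaccamela and Stougie \cite{BKMS}, we write \cwgp\ for the problem of minimizing the last arrival time and \fwgp\ for that of minimizing the maximum flow time.

\medskip\noindent
\textbf{Related work.}
Bermond et al.\ \cite{BGKMP} showed that \cwgp\ is NP-hard and gave an asymptotic $4$-approximation. Bonifaci et al.\ \cite{ORL} obtained ratio $4$ on-line, and showed that routing along shortest paths cannot do better in general. In \cite{BKMS} they proved that \fwgp\ is hard to approximate within $\Omega(m^{1/3})$, and that a FIFO rule matches the optimum at speed $5$, or at speed $4$ if $\di=1$. The journal version \cite{TALG} raises the lower bound to $m^{1-\eps}$ and also treats average flow time. The questions left in \cite{BKMS} include whether less speed suffices, whether \cwgp\ has an approximation scheme, and whether one can gain by routing around congestion.

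The steady-state version of the problem is called \emph{round weighting}. Klasing, Morales and P\'erennes \cite{KMP} showed that it is NP-hard for gathering and gave a $4$-approximation. It is a linear program with one variable for each set of compatible transmissions; see also Jain et al.\ \cite{JPPQ}. The standard way to approximate such a program is to approximate a heaviest compatible set. For geometric interference models in the plane, approximation schemes for throughput are known \cite{Wan}. In graphs the standard way is blocked, because the problem of finding a heaviest compatible set contains bipartite induced matching, which is APX-hard even for bounded degree \cite{DMZ}. To our knowledge, no approximation scheme for throughput and no efficient scalable gathering algorithm was known for bounded-degree networks.

\medskip\noindent
\textbf{Main results.}
Call a network \emph{$t$-sparse} if the graph joining nodes at distance at most $\di$ has no subgraph $K_{t,t}$. For every $\di$ this covers networks of bounded degree. For $\di=1$ it also covers planar graphs, graphs with an excluded minor, graphs of bounded degeneracy and graphs without $4$-cycles, whatever their degrees. In Section~\ref{sec:alg} we prove the following for $t$-sparse networks on $n$ nodes, with $t$, $\di$ and $\eps$ fixed.
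\begin{itemize}
\item Round weighting has a polynomial time approximation scheme (Theorem~\ref{thm:frac}).
\item For \cwgp\ without release dates, a schedule of length $(1+\eps)\mathrm{OPT}+O(n)$ can be computed, for any number of packets (Theorem~\ref{thm:off}).
\item One on-line algorithm of speed $1+\eps$ is $O(1)$-competitive for maximum flow time, total flow time and all $\ell_p$ norms between them (Theorem~\ref{thm:on}). The ratio is independent of $n$, of the number of packets and of the lengths of the routes.
\end{itemize}
The last two algorithms are randomized. Their guarantees always hold and their expected running time is polynomial. All three are centralized, and the constants are very large.

Section~\ref{sec:hard} shows that neither sparsity nor the extra speed can be dropped. For $\di=1$ this gives the dichotomy stated in the abstract (Corollary~\ref{cor:dich}).

The algorithms rest on one observation. With a single sink, the dual variables are node potentials, and these place the nodes on a line. Two nodes that can interfere can also exchange packets. If many disjoint pairs of such nodes straddle a point of the line, sparsity lets many of them communicate at once, so the point is not a bottleneck. The parts of the network that do limit the throughput are thus narrow enough for dynamic programming.

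\section{Mathematical preliminaries}

An instance consists of a connected graph $G=(V,E)$ with $n$ nodes, a sink $s$, an integer $\di\ge1$, and $m$ packets. Packet $j$ appears at its origin $o_j\ne s$ at an integer release date $r_j\ge0$. We write $d$ for distance in $G$, and put $\delta_j=d(o_j,s)$ and $\gamma=\di+2$.

A \emph{call} $(u,v)$ carries one packet from $u$ to an adjacent node $v$. Two calls $(u,v)$ and $(u',v')$ \emph{interfere} if $d(u,v')\le\di$ or $d(u',v)\le\di$, and are \emph{compatible} otherwise. A \emph{round} is a set of pairwise compatible calls. No two calls of a round share a node. A schedule of speed $\sigma$ executes one round every $1/\sigma$ time units; the speed is $1$ unless we say otherwise. If packet $j$ reaches $s$ at time $C_j$, its flow time is $F_j=C_j-r_j$. An on-line algorithm knows the network and learns of each packet at its release date.

Distinct nodes at distance at most $\di$ are \emph{linked}, and such a pair is a \emph{link}. We put $N[v]=\{u:d(u,v)\le\di\}$. A \emph{move} is an ordered linked pair, and interference of moves is defined as for calls. Constants in $O(\cdot)$ may depend on $t$ and $\di$.

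The first lemma is the usual pipelining argument \cite{BGKMP,ORL}.

\begin{lemma}\label{lem:pipe}
Packets that follow shortest paths to $s$ without stopping, and whose arrival times differ pairwise by at least $\gamma$, never interfere. In particular, $m$ available packets with $\delta_j\le L$ can be gathered in $L+\gamma m$ rounds.
\end{lemma}
\begin{proof}
The distances from $s$ of two simultaneous senders differ by at least $\gamma$. Each is therefore at distance at least $\gamma-1>\di$ from the other's receiver.
\end{proof}

\begin{lemma}\label{lem:moves}
In a $t$-sparse network, a set of pairwise compatible moves can be carried out in $O(1)$ rounds, with at most $\di$ calls per move.
\end{lemma}
\begin{proof}
For $\di=1$ one round suffices. For $\di\ge2$ the neighbours of a node are pairwise linked, so $G$ has degree less than $2t$. Route each move along a shortest path. The moves have distinct senders, and calls on two paths can interfere only if these senders are within distance $3\di$. Each move thus conflicts with $O(1)$ others. Colour the moves greedily and spend $\di$ rounds on each colour.
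\end{proof}

If a graph has an orientation with out-degrees at most $a$, then every subgraph has a vertex of degree at most $2a$. Its vertices can therefore be ordered so that each has at most $2a$ earlier neighbours. We obtain such orientations from the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, which says that a graph on $a$ vertices with no $K_{t,t}$ has $O(a^{2-1/t})$ edges.

\begin{lemma}\label{lem:tokens}
Let $N,k\ge1$. Place tokens on the nodes of a $t$-sparse network, at most $k$ per node, and give each token a closed real interval. Call two tokens adjacent if their nodes are equal or linked. Suppose that adjacent tokens have intersecting intervals, and that no point lies in the intervals of more than $N$ tokens. Then the adjacency graph has an orientation with out-degrees $O(N^{1-1/t}k^{1/t})$.

If the tokens are the ends of a multiset of moves, these moves can be carried out in $O(N^{1-1/t}k^{1/t})$ rounds, with at most $\di$ calls each. The rounds can be found in polynomial time.
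\end{lemma}
\begin{proof}
We may take $N$ and $k$ to be integers. Any $a$ tokens span $O(a^{2-1/t}k^{1/t})$ adjacent pairs. This is trivial for $a\le k$. For $a>k$, split the tokens into $k$ groups of size at most $\lceil a/k\rceil$, each with at most one token per node, and apply the K\H{o}v\'ari--S\'os--Tur\'an bound to every pair of groups.

We claim that every nonempty set $S$ of tokens has a member with $O(N^{1-1/t}k^{1/t})$ neighbours in $S$. For $|S|\le N$ this follows by averaging. Otherwise take the $N$ tokens of $S$ whose intervals end first, and let $x$ be the last of their right ends. Any other token of $S$ adjacent to one of them has $x$ in its interval. All their edges in $S$ thus lie within a set of at most $2N$ tokens, and we average again.

Removing such members one at a time gives the orientation. Interfering moves have adjacent ends, so the last statement follows by greedy colouring and Lemma~\ref{lem:moves}.
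\end{proof}

\section{Inapproximability}\label{sec:hard}

In this section $\di=1$. We use two ideas from \cite{BKMS}. First, calls from one side of a bipartite graph to the other are compatible exactly when they form an induced matching. Second, periodic releases turn a gap in throughput into a gap in flow time.

To spell out the second idea, release $k$ packets at one node every $\Pi$ time units. Suppose that in a yes-instance all flow times can be kept at most $2\Pi$, while in a no-instance $m$ packets need $Rm$ rounds. In a no-instance, some flow time at speed $\sigma$ is then at least $(R/\sigma-\Pi/k)m$. If $k$ and $\Pi$ are polynomially bounded and $R/\sigma-\Pi/k$ is at least inverse polynomial, this exceeds $2\Pi m^{1-\eps}$ for a polynomially large $m$.

\begin{theorem}\label{thm:bip}
Fix $1\le\sigma<3/2$ and $\eps>0$. On bipartite networks it is NP-hard to find a schedule of speed $\sigma$ whose maximum flow time is within $m^{1-\eps}$ of the optimum at speed $1$. It is also NP-hard to approximate round weighting or \cwgp\ within $\sigma$, even with an additive term polynomial in $n$.
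\end{theorem}
\begin{proof}
For every constant integer $a$, given a graph $H$ and an integer $b\ge1$, it is NP-hard to distinguish independence number at least $ab$ from independence number at most $b$ \cite{AS}. We pass to induced matchings by a standard blow-up; compare \cite{CLN}. Let $\nu=|V(H)|$ and $X=V(H)\times\{1,\dots,\nu\}$. The bipartite graph $B$ has a copy of $X$ on each side. It joins $(u,i)$ on the left to $(v,j)$ on the right if $(u,i)=(v,j)$, which we call an identity edge, or if $uv\in E(H)$.

In a yes-instance, $B$ has an induced matching of $k=ab\nu$ identity edges. In a no-instance, an induced matching has at most $b\nu$ identity edges, and for each $u$ at most one other edge with left end of the form $(u,i)$. Its size is thus at most $L=(b+1)\nu\le2k/a$.

The network consists of an origin $o$, the sink $s$, and copies
\[
W,\ U,\ Z,\ Z',\ P_1,\ Q_1,\ \dots,\ P_L,\ Q_L
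\]
of $X$. Join $P_i$ to $Q_i$ by a copy of $B$. Put identity matchings between $U$ and $Z$, between $Z$ and $Z'$, between $Z'$ and $P_1$, and between $Q_i$ and $P_{i+1}$. Finally, join the following pairs completely:
\[
(o,W),\quad (W,U),\quad (U,P_i)\ \text{for all }i,\quad (P_i,Q_j)\ \text{for }i<j,\quad (Q_L,s).
\]
The network is bipartite, with $o$, $U$, $Z'$ and the $Q_i$ on one side.

In a yes-instance, assign the $k$ packets of a group to the $k$ elements of the induced matching. They can be pipelined from $o$ through $W$ to $U$ in $k+1$ rounds. During these rounds the previous group passes from $Q_L$ to $s$. The new group then advances in parallel, one layer per round, and reaches $Q_L$ after $2L+2$ more rounds. So we can take $\Pi=k+2L+3\le(1+7/a)k$.

For a no-instance, assign height $0$ to $o$, height $1$ to $W$, height $2$ to $U\cup Z\cup Z'$, height $2+(i-1)/L$ to $P_i$, height $2+i/L$ to $Q_i$, and height $3$ to $s$. No call gains more than $1$. The calls that gain height fall into two families.
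\begin{itemize}
\item Calls from $o$ to $W$ and from $U$ to some $P_i$. Any two of them interfere.
\item Calls from $W$ to $U$ and from $P_i$ to $Q_j$ with $i\le j$. A call of the first kind interferes with all others in this family. If calls from $P_i$ to $Q_j$ and from $P_{i'}$ to $Q_{j'}$ are compatible, then $j'\le i\le j\le i'\le j'$. Hence two or more compatible calls of this family form an induced matching in a single copy of $B$, and together gain at most $L\cdot(1/L)=1$.
\end{itemize}
A round therefore gains at most $2$, and we can take $R=3/2$. All claims follow by choosing $a$ with $\sigma(1+7/a)<3/2$ and then a polynomially large $m$.
\end{proof}

\begin{theorem}\label{thm:one}
At speed $1$, it is NP-hard to approximate \fwgp\ within $m^{1-\eps}$ on $6$-sparse networks, for every fixed $\eps>0$.
\end{theorem}
\begin{proof}
Induced matching is NP-hard on bipartite graphs of degree at most $4$ \cite{SV}. Taking two disjoint copies, it is hard to distinguish whether such a graph, with sides $P$ and $Q$, has an induced matching of size $k$ or none larger than $k-2$. Add a path $o,g,h,s$, join $g$ to all of $P$, and join $h$ to all of $Q$. Only $g$ and $h$ can have degree above $5$, so the network is $6$-sparse.

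In a yes-instance, alternate rounds $\{(o,g),(q,h)\}$ and $\{(g,p),(h,s)\}$ as $p$ and $q$ run over the ends of the matching. Then use the whole matching in one round. This gives $\Pi=2k+1$.

Every packet needs the call $(o,g)$, the call $(h,s)$, and a crossing call, which is either $(g,h)$ or a call from $P$ to $Q$. Calls of two different kinds among these three interfere. In a no-instance a round has at most $k-1$ crossing calls, which gives $R=2+1/(k-1)$.
\end{proof}

\section{Approximation Algorithms}\label{sec:alg}

Until Section~\ref{sec:big} the network is $t$-sparse, and $0<\eps\le1/10$. We first solve the fractional problem. We then round its solution, losing a factor $1+\eps$ in throughput and a constant factor in latency. Last, we make the algorithm on-line.

\subsection{An approximation scheme for round weighting}

Let $b(v)\ge0$ be demands on $V\setminus\{s\}$, of total $m>0$. A \emph{fractional schedule} gives each round $M$ a weight $x_M\ge0$, so that the flow $f(e)=\sum_{M\ni e}x_M$ has net outflow $b(v)$ at every $v\ne s$. Its length and volume are
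\[
\len(x)=\sum_Mx_M,\qquad \vol(x)=\sum_M|M|\,x_M .
\]
The sink receives at most one call per round, so $\len(x)\ge m$. Round weighting is the problem of minimizing $\len(x)$.

To control latency we minimize $\len(x)+\lambda\vol(x)$ for a given $\lambda\ge0$. The dual program maximizes $\sum_vb(v)\varphi(v)$ over potentials $\varphi$ with $\varphi(s)=0$, subject to
\begin{equation}\label{eq:dual}
\sum_{(u,v)\in M}\bigl(\varphi(u)-\varphi(v)-\lambda\bigr)\le1\qquad\text{for every round }M.
\end{equation}
We cannot approximate the maximum of the left side. The next lemma replaces that task.

\begin{lemma}\label{lem:sep}
Given $\varphi$ with $\varphi(s)=0$, one can in polynomial time either find a round violating \eqref{eq:dual}, or conclude that every fractional schedule $x$ satisfies
\[
\sum_vb(v)\varphi(v)\le(1+\eps)\len(x)+2\di\lambda\vol(x).
\]
\end{lemma}
\begin{proof}
\emph{Intervals.} The \emph{span} of a link $uv$ is the interval between $\varphi(u)$ and $\varphi(v)$. Its \emph{length} is $|\varphi(u)-\varphi(v)|$, and it is \emph{long} if the length exceeds $2\di\lambda$. Build a maximal matching of long links greedily, longest first. Write $y_g$ for the length of a matching link $g$. Put $y_v=y_g$ if $v$ is an end of $g$, and $y_v=2\di\lambda$ if $v$ is unmatched. By the greedy choice,
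\begin{equation}\label{eq:greedy}
|\varphi(u)-\varphi(v)|\le\max(y_u,y_v)\qquad\text{whenever }u\in N[v].
\end{equation}
Let $J_g$ be the span of $g$ extended by $2y_g$ on each side, so that $|J_g|=5y_g$.

Every long call has a matched end. Its \emph{owner} is the matching link $g$ at an end with the larger $y$-value. Both ends of the call have $y$-value at most $y_g$ and potential within $y_g$ of the span of $g$. In particular the span of the call lies in $J_g$. By \eqref{eq:greedy}, if two long calls with owners $g$ and $g'$ interfere, then $J_g$ meets $J_{g'}$.

\emph{Discarding crowded intervals.} Fix a large integer $K$. Scan the matching links, longest first. \emph{Keep} $g$ if $J_g$ meets fewer than $K$ intervals kept so far, and \emph{discard} it otherwise. No point lies in more than $K$ kept intervals.

Direct each kept link $g$ towards its lower potential, and give both of its ends the interval $J_g$. By \eqref{eq:greedy}, Lemma~\ref{lem:tokens} applies with $N=2K$ and $k=1$. It carries out these moves in $O(K^{1-1/t})$ rounds. The left sides of \eqref{eq:dual} for these rounds add up to at least
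\[
\sum_{g\text{ kept}}(y_g-\di\lambda)\ge\frac12\sum_{g\text{ kept}}y_g .
\]
If one of the rounds violates \eqref{eq:dual}, return it. Otherwise $\sum_{g\text{ kept}}|J_g|=O(K^{1-1/t})$.

Let $\mathcal B$ be the union of the discarded intervals. A discarded interval meets $K$ kept intervals that are at least as long. It lies inside each of them once they are tripled about their centres. Hence the measure of $\mathcal B$ satisfies
\[
|\mathcal B|\le\frac3K\sum_{g\text{ kept}}|J_g|=O(K^{-1/t}).
\]
Choose $K=O(\eps^{-t})$ so that $|\mathcal B|\le\eps$.

\emph{Dynamic programming.} Maximize the left side of \eqref{eq:dual} over rounds consisting of long calls with kept owners. This can be done exactly by sweeping the line. A link owns at most two calls of a round. The state records these calls for the at most $K$ kept intervals that contain the current point. When an interval begins, we choose its calls and check them against each other and against the state. This detects all interference, and there are $n^{O(K)}$ states. If the maximum exceeds $1$, return the round.

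\emph{The bound.} Suppose no round was returned. Contract $\mathcal B$ by putting
\[
\psi(v)=\int_0^{\varphi(v)}\mathbf 1[z\notin\mathcal B]\,dz .
\]
Then $\psi(s)=0$ and $\varphi(v)\le\psi(v)+\eps$. Consider the sum of $\psi(u)-\psi(v)$ over the calls $(u,v)$ of any round $M$. A call that is not long contributes at most $2\di\lambda$. A long call with a discarded owner contributes $0$, and a call that raises $\varphi$ contributes at most $0$. The remaining calls form a round $M'$ covered by the dynamic program, so they contribute at most $1+\lambda|M'|$. The sum is thus at most $1+2\di\lambda|M|$. By flow conservation,
\[
\sum_vb(v)\varphi(v)\le\eps m+\sum_Mx_M\sum_{(u,v)\in M}\bigl(\psi(u)-\psi(v)\bigr)
\le\eps m+\len(x)+2\di\lambda\vol(x).
\]
Finally, $m\le\len(x)$.
\end{proof}

We now use the ellipsoid method with an incomplete separation routine, in the manner of Karmarkar and Karp \cite{KK}.

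\begin{lemma}\label{lem:lp}
There is a polynomial time algorithm that, given $\lambda$ and $Z$, either fails or returns a fractional schedule with $\len(x)+\lambda\vol(x)\le Z$. It does not fail if some fractional schedule $x^*$ has $(1+\eps)\len(x^*)+2\di\lambda\vol(x^*)<Z$.
\end{lemma}
\begin{proof}
Run the ellipsoid method \cite{GLS} on \eqref{eq:dual} together with $\sum_vb(v)\varphi(v)\ge Z$. At a point that satisfies the last inequality, apply Lemma~\ref{lem:sep}, and fail if it returns no round. This cannot happen if $x^*$ exists. A run that does not fail ends with polynomially many rounds whose constraints force the dual objective below $Z$. By duality, the primal program restricted to these rounds has value below $Z$, and we solve it.
\end{proof}

\begin{theorem}\label{thm:frac}
Round weighting has a deterministic polynomial time approximation scheme on $t$-sparse networks.
\end{theorem}
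\begin{proof}
The optimum lies between $m$ and $nm$. Apply Lemma~\ref{lem:lp} with $\lambda=0$ and $Z=(1+\eps)^im$ for $i=1,2,\dots$. The first success has $Z\le(1+\eps)^2\,\mathrm{OPT}$.
\end{proof}

\subsection{An asymptotic approximation scheme for C-WGP}

A fractional schedule may use many rounds of small weight. If we simply cycled through them, a packet could wait at every hop for a time that grows with $n$. For flow time we need the following stronger statement.

\begin{theorem}\label{thm:off}
There are a constant $c=c(t,\di,\eps)$ and an algorithm with polynomial expected running time that has the following property. Suppose that all release dates are $0$, and that some schedule uses at most $T^*$ rounds and sends each packet at most $L$ times. Then the algorithm, which is not given $T^*$ or $L$, returns a schedule with at most $(1+\eps)T^*+cL$ rounds.
\end{theorem}

A packet can wait instead of returning to a node, so we may assume $L\le n$. The theorem therefore gives the bound $(1+\eps)\mathrm{OPT}+O(n)$.

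It suffices to prove the theorem with factor $1+O(\eps)$. We try all integers $T^*$ and $L$ with $m\le T^*\le\gamma m+n$ and $\max_j\delta_j\le L\le\min(n,T^*)$. We return the best schedule found, or that of Lemma~\ref{lem:pipe} if it is better. For each guess, apply Lemma~\ref{lem:lp} with $\lambda=\eps/L$ and $Z=(1+(2\di+2)\eps)T^*$. For a correct guess it succeeds, since the assumed schedule has volume at most $mL\le T^*L$. Put $T=\lceil Z\rceil$ and add weight to the empty round as needed. We obtain a fractional schedule $x$, with flow $f$, such that
\[
\len(x)=T,\qquad \vol(x)\le TL/\eps,\qquad m,L\le T .
\]

The rounding has four steps. Step 1 reroutes the flow so that it follows a layout on a line. Step 2 breaks the layout into shallow forests. Step 3 shows that, on such a forest, any collection of calls that resembles a constant-length portion of the flow can be scheduled almost without loss. Step 4 divides the packets' calls into such collections. Below, a \emph{constant} depends only on $t$, $\di$ and $\eps$.

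\medskip\noindent
\textbf{Step 1: rerouting.}
Let $\eta>0$ be a small constant, specified in \eqref{eq:eta} below. Form an auxiliary network with nodes $v$, $v^{\rm out}$ and $v^{\rm in}$ for each $v\in V$, and with the following arcs:
\begin{itemize}
\item each call $e$ with $f(e)>0$, of capacity $f(e)$ and cost $1$;
\item $(v,v^{\rm out})$ and $(v^{\rm in},v)$ for each $v$, of capacity $\eta T$ and cost $0$;
\item $(u^{\rm out},v^{\rm in})$ for each move $(u,v)$, of infinite capacity and cost $1$.
\end{itemize}
Compute a minimum cost flow that sends all packets to $s$. Its cost is at most $\vol(x)$. Every cycle has positive cost, so the flow is acyclic and decomposes into paths of total value $m$. We view a path as a sequence of \emph{hops} between nodes of $V$. A hop is \emph{ordinary} if it uses an arc of the first kind, and \emph{extra} if it has the form $u,u^{\rm out},v^{\rm in},v$. The \emph{rate} $\rho(S)$ of a set $S$ of calls is the flow on their ordinary arcs divided by $T$. Thus $\rho(S)\le f(S)/T$.

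The costs are integers, so there are integer optimal potentials $\pi$. The drop of $\pi$ along an arc is at least the cost if the arc carries flow, and at most the cost if the arc is not saturated. Put
\[
\alpha_v=\max\{0,\pi(v)-\pi(v^{\rm out})\},\qquad \beta_v=\max\{0,\pi(v^{\rm in})-\pi(v)\},
\]
\[
I_v=\bigl[\pi(v)-\alpha_v-\tfrac12,\ \pi(v)+\beta_v+\tfrac12\bigr].
\]
Call $v$ a \emph{hub} if $\alpha_v+\beta_v>0$. We have three properties.
\begin{enumerate}
\item[(P1)] Each hop of a flow path strictly lowers $\pi$.
\item[(P2)] If $u$ and $v$ are linked, then $I_u$ meets $I_v$.
\item[(P3)] An interval of length $a\ge0$ meets the intervals of at most $(a+3)/\eta$ hubs.
\end{enumerate}
Property (P1) is immediate. For (P2), we have
$\pi(u)-\alpha_u\le\pi(u^{\rm out})\le\pi(v^{\rm in})+1\le\pi(v)+\beta_v+1$,
and the same with $u$ and $v$ exchanged. For (P3), an arc responsible for $\alpha_v>0$ or $\beta_v>0$ is saturated and carries $\eta T$. At most $m\le T$ units of flow cross any half-integer value of $\pi$, so at most $1/\eta$ such arcs cross it. Every point of a hub's interval is within distance $1$ of a half-integer crossed by one of these arcs at that hub. There are at most $a+3$ half-integers within distance $1$ of the given interval.

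\medskip\noindent
\textbf{Step 2: shallow forests.}
Dvo\v{r}\'ak and Sereni \cite{DS} study how deleting each vertex of a graph with small probability reduces bounded treewidth to bounded treedepth. We need a variant for intervals, which we prove by shifting in the style of Baker \cite{Baker}. In a rooted forest, the \emph{root path} of a vertex consists of the vertex and its ancestors. Two vertices are \emph{comparable} if one lies on the root path of the other.

\begin{lemma}\label{lem:forest}
There are constants $q$ and $D$ for which one can compute a list of constantly many rooted forests with the following properties.
\begin{enumerate}
\item[(a)] The vertices of each forest, called \emph{parts}, are disjoint subsets of $V$. A part is a single hub or a \emph{bag}. A bag is a leaf, and $\pi$ takes at most $q$ values on it.
\item[(b)] Each root path has at most $D$ parts.
\item[(c)] Linked nodes that both occur in a forest lie in comparable parts.
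\item[(d)] Each node occurs in all but an $\eps$ fraction of the forests.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q=\lceil1/\eps\rceil$. Choose a random residue modulo $q$ and delete the non-hubs whose potential has that residue. The remaining non-hubs form one bag for each run of $q-1$ consecutive values. Associate with a bag the interval spanned by its run, extended by $1/2$ on each side. These intervals are disjoint. Enlarge each hub's interval so that it contains all bag intervals that it meets. By (P3), no point lies in more than $K=\lceil(q+2)/\eta\rceil$ enlarged intervals.

Let $p=\lceil2K/\eps\rceil$. We arrange the enlarged intervals in a forest recursively. For each component of their union, choose a cover $J_1,\dots,J_k$ by as few of them as possible, with right ends $x_1<\dots<x_k$. No interval contains both $x_i$ and $x_{i+2}$, since it could then replace $J_{i+1}$ and $J_{i+2}$. Select the points $x_i$ with $i$ in a random residue class modulo $p$, and delete every interval that contains a selected point. Each interval is deleted with probability at most $2/p$.

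The selected points separate the remaining intervals into groups, each containing fewer than $p$ of the $J_i$. In each group, put these $J_i$ on a path. Below the path, hang the forest built recursively from the other intervals of the group. Since the $J_i$ form a cover, the largest number of intervals through a point falls by at least one at each level. There are thus at most $K$ levels. Root paths have at most $pK$ vertices, and an interval is deleted with probability at most $2K/p\le\eps$. Surviving intervals that intersect are comparable.

The surviving hubs whose intervals meet a given bag interval all contain it, so they are pairwise comparable. Attach the bag below the lowest of them, or make it a root if there is none. Now (c) follows from (P2), and we take $D=pK+1$. Using one residue per level of the recursion gives $qp^K$ equally likely outcomes.
\end{proof}

\medskip\noindent
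\textbf{Step 3: scheduling one window.}
Fix a forest, and write $[v]$ for the part containing $v$. A call of positive rate \emph{survives} if both of its ends occur in the forest. Their parts are then comparable. We call the higher one the \emph{top} of the call and the lower one its \emph{bottom}; they may coincide. By (P1), a flow path has at most $2q$ hops touching a given part. The calls touching a part therefore have rate at most $2q$.

For a part $z$, a node $v$, and a part $w$ in the subtree of $z$, define
\begin{align*}
A(z,v)&=\{\text{surviving calls with top $z$ that have $v$ as an end}\},\\
B(z,w)&=\{\text{surviving calls with top $z$ and bottom in the subtree of $w$}\}.
\end{align*}
A call lies in at most $D+2$ of these sets. Given thresholds $0<\theta'<\theta\le1$, call such a set \emph{large} if its rate is at least $\theta$, and \emph{small} if its rate is less than $\theta'$. A surviving call is \emph{admitted} if each of the sets containing it is large or small.

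Let $X_z=\{v:A(z,v)\text{ is large}\}$. Let $Y_z$ be the union of the sets $X_w$ over all $w$ on the root path of $z$ and all $w$ for which $B(z,w)$ is large. Then
\[
|X_z|\le4q/\theta,\qquad |Y_z|\le(D+2qD/\theta)\cdot4q/\theta .
\]
Divide the admitted calls $(u,v)$ that have top $z$ and at least one end in $X_z$ into \emph{classes}, according to the four sets
\[
\{u\}\cap X_z,\qquad \{v\}\cap X_z,\qquad N[u]\cap Y_z,\qquad N[v]\cap Y_z .
\]
The other admitted calls are \emph{classless}. The number of classes with top $z$ is at most a number $C$ that depends on $q$, $D$ and $\theta$, but not on $\theta'$. All calls of a class share an end, so a round contains at most one of them.

The \emph{monitored} sets are the sets $A(z,v)$, the sets $B(z,w)$, the classes, and, for each bag, the set of surviving calls touching it. A call lies in at most $D+4$ monitored sets.

\begin{lemma}\label{lem:window}
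For every $\theta\in(0,1]$ there are $\theta'\in(0,\theta)$ and $h_0$, depending only on $\theta$ and the earlier constants, such that the following holds for all integers $h\ge h_0$. If a multiset of admitted calls has at most $(\rho(S)+\theta')h$ members in each monitored set $S$, then it can be split in polynomial time into at most $(1+\eps)h$ rounds.
\end{lemma}
\begin{proof}
Put $\zeta=\eps/(3CD+2)$. Suppose that members $e$ and $e'$, with tops $z$ and $z'$, interfere. A \emph{witness} is a pair consisting of an end $a$ of $e$ and an end $a'$ of $e'$, one a sender and the other a receiver, with $a\in N[a']$. The parts $[a]$ and $[a']$ are comparable, and hence so are $z$ and $z'$. We say that the conflict is \emph{foreseen} if some witness has $a\in X_z\cap Y_{z'}$ or $a'\in X_{z'}\cap Y_z$.

If $e$ and $e'$ lie in different classes and have a foreseen conflict, then no round meets both classes. Indeed, suppose $a\in X_z\cap Y_{z'}$. Every call in the class of $e$ has the end $a$ in the same role as in $e$. Every call in the class of $e'$ has an end in $N[a]$ in the opposite role.

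\emph{Unforeseen conflicts are sparse.} We orient them by two rules.

For the first rule, let $P$ be the root path of the bottom of a member. That member points to all members of the small sets $B(z,w)$ with $z,w\in P$, and of the small sets $A(z,v)$ with $z,[v]\in P$ and $v$ a hub. There are at most $2D^2$ such sets, each with at most $2\theta'h$ members.

For the second rule, fix a bag. For each member, with top $z$ say, place a token on each of its ends $v$ in the bag for which $A(z,v)$ is small. The bag receives at most $2(2q+1)h\le6qh$ tokens, and each node at most $2D\theta'h$. Apply Lemma~\ref{lem:tokens} with all intervals equal, and let the members inherit the orientation of their tokens.

The two rules give out-degrees at most
\[
\bigl(4D^2\theta'+O(q(D\theta')^{1/t})\bigr)h .
\]
Choose $\theta'\le\zeta$ so small that this is at most $\zeta h/2$. Choose $h_0$ so that $\theta'h_0\ge1$ and $\zeta h_0\ge D2^{CD}$.

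We check that the rules cover every unforeseen conflict. Take a witness $(a,a')$, and assume by symmetry that $z$ is on the root path of $z'$. Then $X_z\subseteq Y_{z'}$, so $a\notin X_z$. Since $e$ is admitted, $A(z,a)$ is small.
\begin{itemize}
\item If $a$ is a hub on the root path of $[a']$, then $e'$ points to $e$ by the first rule.
\item Otherwise $[a]$ lies in the subtree of $[a']$, because bags are leaves. Hence $e\in B(z,z')$. If this set is small, then again $e'$ points to $e$.
\item If instead $B(z,z')$ is large, then $X_{z'}\subseteq Y_z$. So $a'\notin X_{z'}$ and $A(z',a')$ is small. If $a'$ is a hub, then $e$ points to $e'$ by the first rule. If not, $a$ and $a'$ lie in the same bag and the second rule applies.
\end{itemize}
We can therefore order the members so that each has unforeseen conflicts with at most $\zeta h$ earlier ones.

\emph{A template of $h$ rounds.} Draw a round $M$ with probability $x_M/T$. The \emph{state} of a part $z$ is the set of classes with top $z$ that meet $M$. There are at most $2^C$ possible states. A class $S$ belongs to the state of its top with probability $f(S)/T\ge\rho(S)$.

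We construct $h$ \emph{columns}, each assigning a state to every part, working from the roots down. At a part $z$, group the columns by their states on the proper ancestors of $z$. Divide each group among the states of $z$ in proportion to their conditional probabilities, rounding each number up or down. A pattern of states on a root path then occurs only if it has positive probability. By induction on the depth, a pattern of probability $\mu$ occurs in at least $\mu h-D$ columns. Summing over patterns, each class $S$ is present in at least $\rho(S)h-D2^{CD}\ge(\rho(S)-\zeta)h$ columns.

\emph{Filling the template.} Process the members that have a class, in the order found above. Put each into a column in which its class is present, no member of its class has been placed, and it has no unforeseen conflict. If there is no such column, set the member aside.

Each column becomes a round. Indeed, two interfering members of a column would have comparable tops and a foreseen conflict. The pattern of the column on the root path of the lower top has positive probability, so some round would meet both classes. We have seen that this is impossible.

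When a member of a class $S$ is set aside, all but at most $\zeta h$ of the columns for $S$ have been used by $S$. Thus at most $(\theta'+2\zeta)h\le3\zeta h$ members of $S$ are set aside, and at most $3CD\zeta h$ in total with tops on any one root path. Colouring them greedily, highest tops first, takes at most $3CD\zeta h$ rounds. All conflicts between classless members are unforeseen, so these members need at most $\zeta h+1\le2\zeta h$ rounds. The total is at most $(1+(3CD+2)\zeta)h=(1+\eps)h$.
\end{proof}

\medskip\noindent
\textbf{Step 4: dividing the hops among windows.}
The next lemma adapts the iterated random delays of Leighton, Maggs and Rao \cite{LMR}. We include a proof because we can only lose a factor $1+\eps$ in congestion. We use the algorithmic local lemma \cite{MT}. It says that if each of polynomially many bad events has probability at most $p$ and shares underlying independent variables with at most $d$ others, and $ep(d+1)\le1$, then resampling avoids them all in polynomial expected time.

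\begin{lemma}\label{lem:smooth}
For all $\Delta\ge1$ and $\eps>0$ there is $H_0$ such that the following holds for integers $H\ge H_0$ and $T\ge H^3$. Suppose that $m\le T$ packets independently draw routes of at most $L'\le\Delta T$ hops. Each hop uses at most $\Delta$ resources, and each route uses any one resource at most $\Delta$ times. Each resource $R$ has a capacity $c_R\in[1/\Delta,\Delta]$, and its expected total use is at most $c_RT$.

Then one can, in polynomial expected time, choose routes from these distributions and assign their hops to at most $(1+\eps)(T/H+L')+1$ windows, so that the windows strictly increase along each route and each window uses each resource $R$ at most $(1+\eps)c_RH$ times.
\end{lemma}
\begin{proof}
Hidden constants in this proof depend on $\Delta$. We give the hops nonnegative integer times, with consecutive hops of a route at least $H$ apart. The times are \emph{$(W,\mu)$-smooth} if each resource $R$ is used at most $\mu c_RW$ times in every interval of $W$ consecutive times.

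Let $W$ be the largest number of the form $H^{2^i}$ with $W^3\le T$, so that $T<W^6$. Draw the routes. Start each at an independent uniform time in $\{0,\dots,T-1\}$, with its hops exactly $H$ apart. The use $U$ of a resource $R$ in an interval of length $W$ is a sum of independent integer terms $U_j\in[0,\Delta]$, and $\mathbb EU\le c_RW$. Put $u=(1+W^{-1/3})c_RW$. By the Chernoff bound,
\[
\Pr[U>u]\le\sum_j\Pr[U_j>0]\,\Pr[U-U_j>u-\Delta]\le\mathbb EU\cdot e^{-\Omega(W^{1/3})}.
\]
The sum of $\mathbb EU$ over all resources and intervals is at most $W\Delta mL'=O(W^{18})$. For large $H_0$, the times are therefore $(W,1+W^{-1/3})$-smooth with probability at least $1/2$. We repeat the experiment until they are.

Now suppose that the times are $(W,\mu)$-smooth with $W>H$ and $1\le\mu\le2$, and put $W'=\sqrt W$. For each packet $j$ and each integer $k\ge0$, draw $\xi_{j,k}$ uniformly from $\{0,\dots,W^2-1\}$. Move a hop of $j$ from time $\tau$ to time
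\[
\tau+kW^2+\xi_{j,k},\qquad\text{where }k=\lfloor\tau/W^3\rfloor .
\]
Gaps between consecutive hops of a route do not shrink. The map $\tau\mapsto\tau+\lfloor\tau/W^3\rfloor W^2$ does not shrink distances either. Hence the hops that can land in a given interval of length $W'$ come from an interval of length at most $W^2+W'\le(W+1)W$. At most $(W+1)\mu c_RW$ of them use $R$, and each lands there with probability at most $W'/W^2$. The expected use is thus at most $(1+1/W)\mu c_RW'$.

Call it a bad event if the use exceeds this bound by a factor $1+W'^{-1/3}$. A bad event has probability $e^{-\Omega(W'^{1/3})}$ and depends on $O(W^2)$ variables. A variable moves at most $W^3$ hops, so it affects $O(W^5)$ events. The local lemma applies, and yields times that are $(W',\mu')$-smooth with $\mu'=(1+1/W)(1+W'^{-1/3})\mu$.

We iterate until $W=H$. Initially all times are below $T+HL'$. Since $W^3\le T$, an iteration multiplies this bound by at most $1+2/W$. The values of $W$ are distinct numbers $H^{2^i}$. For large $H_0$, both the product of these factors and the final $\mu$ are therefore at most $1+\eps$. Assign a hop at time $\tau$ to window $\lfloor\tau/H\rfloor$.
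\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Put $\theta_0=1$, and let $\theta_i$ be the value $\theta'$ that Lemma~\ref{lem:window} gives for $\theta=\theta_{i-1}$. A \emph{scenario} consists of a forest from Lemma~\ref{lem:forest} and a pair of thresholds $(\theta,\theta')=(\theta_{i-1},\theta_i)$ with $1\le i\le\lceil(D+2)/\eps\rceil$. Let $Q$ be the number of scenarios, which is a constant.

A call of positive rate survives in all but a $2\eps$ fraction of the forests. In a forest where it survives, it fails to be admitted for at most $D+2$ values of $i$, because the ranges $[\theta_i,\theta_{i-1})$ are disjoint. It is therefore admitted in at least $(1-3\eps)Q$ scenarios.

Each packet draws one of the flow paths from its origin, with probability proportional to its value. As in \cite{ST}, we filter out long paths. Those with more than $L'=\lceil L/\eps^2\rceil$ hops have total value at most $\vol(x)/L'\le\eps T$. A packet that draws one is \emph{postponed}, and its route is a single dummy hop. For every other packet, each ordinary hop draws a uniformly random scenario among those that admit its call. We introduce the following resources.

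\begin{center}
\begin{tabular}{ll}
Hops that use the resource & Capacity\\ \hline
ordinary hops of one scenario in one of its monitored sets $S$ & $(\rho(S)+\theta')/((1-3\eps)Q)$\\
extra hops with a given end & $2\eta$\\
extra hops with an end of given potential & $2$\\
dummy hops & $\eps$
\end{tabular}
\end{center}

The expected use of each resource is at most $T$ times its capacity. A hop uses at most $D+4$ resources, and by (P1) a route uses a resource at most $2q$ times. So Lemma~\ref{lem:smooth} applies with a constant $\Delta$. Choose a constant $H\ge\max(H_0,Q/\eps,1/\eta)$ so large that
\[
h=\left\lceil\frac{(1+\eps)H}{(1-3\eps)Q}\right\rceil
\]
is at least $h_0$ for every scenario. If $T<H^3$, then $m$ is bounded by a constant and Lemma~\ref{lem:pipe} proves the theorem. Otherwise we obtain routes and windows. We execute the windows one after another. A packet has at most one hop in a window, so the hops of a window may be executed in any order.

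In one window, the ordinary hops of each scenario satisfy the hypothesis of Lemma~\ref{lem:window}. Together they take at most $Q(1+\eps)h=(1+O(\eps))H$ rounds.

For the extra hops of the window, place a token with interval $I_v$ on each end $v$. A node receives at most $4\eta H$ tokens. By (P3), a point lies in the intervals of at most $(3/\eta)\cdot4\eta H=12H$ tokens on hubs. The non-hubs whose intervals contain the point have one of two potentials, so they hold at most $8H$ tokens. By (P2) and Lemma~\ref{lem:tokens}, the extra hops take at most $c_0\eta^{1/t}H$ rounds, where $c_0$ depends only on $t$ and $\di$. In Step 1 we choose $\eta$ so that
\begin{equation}\label{eq:eta}
c_0\eta^{1/t}\le\eps .
\end{equation}

All windows together thus take $(1+O(\eps))T+O(HL')$ rounds. Each window has at most $2\eps H$ dummy hops, so $O(\eps T+HL')$ packets are postponed. We gather them at the end by Lemma~\ref{lem:pipe}. The total is $(1+O(\eps))T^*+O(HL/\eps^2)$ rounds.
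\end{proof}

\subsection{A resource augmentation bound for F-WGP}

The on-line algorithm works in batches, as in \cite{SWW}. Batching alone would suffice for the maximum flow time. For the other norms, a few distant packets must not hold up a whole batch, so we send them through a separate slow pipeline.

Let $k=\lceil2/\eps\rceil$. Divide time into \emph{frames} of $k$ time units, numbered from $0$. At speed $1+\eps$ a frame has room for $k+2$ rounds. We call $k+1$ of them \emph{main} rounds and the last one the \emph{side} round. Consecutive frames are grouped into \emph{phases}.

\begin{algo}[\textsc{Batch}]
At the start of a phase, consider the packets released during the previous phase. If there are none, set $z=0$. Otherwise do the following.
\begin{enumerate}
\item For each $\tau\in\{0,\dots,n\}$, call the packets with $\delta_j>\tau$ \emph{far} and the others \emph{near}. Schedule the near packets by Theorem~\ref{thm:off} with accuracy $1/(4k)$, in $T_\tau$ rounds say. Choose $\tau$ to minimize
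\[
z=\lceil T_\tau/(k+1)\rceil+4\gamma\cdot(\text{number of far packets}).
\]
\item Execute the schedule of the near packets in the main rounds of the phase.
\item Give each far packet $j$ its own \emph{ticket} $u_j$, which is the number of a frame of this phase and a multiple of $4\gamma$. Reserve for $j$ the least multiple $a_j$ of $\gamma$ that is at least $u_j+\delta_j$ and is not yet reserved. Send $j$ along a shortest path in the side rounds of frames $a_j-\delta_j,\dots,a_j-1$.
\end{enumerate}
In both cases the phase lasts $z+1$ frames.
\end{algo}

The phase is long enough for the main schedule and contains enough tickets. Far packets may travel during later phases. Their calls are compatible by Lemma~\ref{lem:pipe}, applied to the sequence of side rounds.

\begin{theorem}\label{thm:on}
\textsc{Batch} is an on-line algorithm of speed $1+\eps$ with polynomial expected running time. There is a constant $c'=c'(t,\di,\eps)$ such that, on every $t$-sparse network, its flow times $F$ satisfy
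\[
\|F\|_p\le c'\,\|F^*\|_p
\]
for every $p\in[1,\infty]$ and the flow times $F^*$ of every schedule of speed $1$.
\end{theorem}
\begin{proof}
At most $m$ phases require any computation, which gives the running time. Fix a finite $p\ge1$ and a reference schedule with flow times $F^*$. Write $X\lesssim Y$ if $X\le c_1^pY$ for a constant $c_1$ independent of $p$.

Let $z_i$ be the value of $z$ in phase $i$, so that the phase lasts $\ell_i=k(z_i+1)$ time units. Let $J_i$ be the set of packets released during it. For a small constant $\xi>0$, call $j\in J_i$ \emph{late} if $F_j^*>\xi\ell_i$. Let $b_i$ be one plus the number of late packets if $J_i\neq\emptyset$, and let $b_i=0$ otherwise.

\emph{Phase lengths.} Suppose $J_i\ne\emptyset$, and consider the threshold $\tau=\min(n,\lfloor\xi\ell_i\rfloor)$ in phase $i+1$. All far packets are late. The reference schedule gathers the packets of $J_i$ that are not late within $(1+\xi)\ell_i$ rounds. Lemma~\ref{lem:pipe} gathers the late near packets in $\xi\ell_i+\gamma b_i$ further rounds. No packet is sent more than $\xi\ell_i$ times. By Theorem~\ref{thm:off},
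\[
T_\tau\le\Bigl(1+\frac1{4k}\Bigr)\bigl((1+2\xi)\ell_i+\gamma b_i\bigr)+c\xi\ell_i
\le\Bigl(1+\frac1{2k}\Bigr)\ell_i+2\gamma b_i
\]
if $\xi$ is small enough. Consequently
\[
z_{i+1}\le\Bigl(1-\frac1{2k+2}\Bigr)z_i+7\gamma b_i .
\]
This also holds when $J_i=\emptyset$. The first phase has $z=0$, so the triangle inequality gives
\begin{equation}\label{eq:z}
\|z\|_{p+1}\le14\gamma(k+1)\,\|b\|_{p+1}.
\end{equation}

\emph{Charging to the reference schedule.} We claim that
\begin{equation}\label{eq:b}
b_i^{p+1}\lesssim\sum_{j\in J_i}(F_j^*)^p .
\end{equation}
If no packet is late, this follows from $F_j^*\ge1$. Suppose that $y\ge1$ packets are late, so $b_i\le2y$. The sink receives at most one packet per round. Hence at least $y/2$ late packets arrive $y/2$ or more time units after the phase begins. Each of them has $y/2\le F_j^*+\ell_i\le(1+1/\xi)F_j^*$, which proves \eqref{eq:b}.

A packet of $J_i$ reaches the sink, or the frame of its ticket, within time $\ell_i+\ell_{i+1}\le3k(z_i+z_{i+1})$ of its release. Also $|J_i|\le(k+1)z_{i+1}$. By \eqref{eq:z} and \eqref{eq:b}, the sum of the $p$th powers of these delays is
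\[
\lesssim\sum_iz_i^{p+1}\lesssim\sum_j(F_j^*)^p .
\]

\emph{Far packets.} A far packet spends $a_j-u_j$ further frames in the network. At the end of the execution, consider a maximal run $a,a+\gamma,\dots,a+(y-1)\gamma$ of reserved numbers. The number $a-\gamma$ was never reserved. Every packet of the run therefore has $u_j+\delta_j>a-\gamma$, and so
\[
a_j-u_j<\delta_j+y\gamma .
\]
The packets of the run with $\delta_j\le y\gamma$ have their tickets in an open interval of length $2y\gamma$. There are at most $\lceil y/2\rceil$ such tickets. Thus at least $\lfloor y/2\rfloor$ packets of the run have $\delta_j>y\gamma$. It follows that $y(y\gamma)^p\lesssim\sum_j\delta_j^p$, where the sum is over the run; for $y=1$ we use $\delta_j\ge1$. Since $\delta_j\le F_j^*$, summing over the runs gives $\sum_{j\text{ far}}(a_j-u_j)^p\lesssim\sum_j(F_j^*)^p$.

Altogether $\sum_jF_j^p\lesssim\sum_j(F_j^*)^p$. The case $p=\infty$ follows by taking the limit.
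\end{proof}

\begin{corollary}\label{cor:dich}
Let $\di=1$, let $\mathcal G$ be a class of graphs closed under subgraphs, and assume $\mathrm{NP}\ne\mathrm{RP}$. For networks in $\mathcal G$ and algorithms with polynomial expected running time, the following are equivalent.
\begin{enumerate}
\item[(i)] Some bipartite graph is not in $\mathcal G$.
\item[(ii)] \fwgp\ has a scalable on-line algorithm.
\item[(iii)] \fwgp\ has an off-line $m^{1-\eps}$-approximation of speed $\sigma$, for some $\eps>0$ and $\sigma<3/2$.
\item[(iv)] \cwgp\ without release dates can be solved within $(1+\eps)\mathrm{OPT}+O(n)$ for every fixed $\eps>0$.
\item[(v)] Round weighting has an approximation scheme.
\end{enumerate}
\end{corollary}
\begin{proof}
Every bipartite graph is a subgraph of some $K_{t,t}$. Under (i), all networks in $\mathcal G$ are therefore $t$-sparse for a fixed $t$, and Theorems~\ref{thm:frac}, \ref{thm:off} and \ref{thm:on} give (ii)--(v). If (i) fails, Theorem~\ref{thm:bip} rules out each of (ii)--(v).
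\end{proof}

\subsection{Another class of networks}\label{sec:big}

The method of Lemma~\ref{lem:sep} also handles some dense networks. A graph has \emph{bounded independence} if no ball of radius $2$ contains more than $r$ pairwise non-adjacent nodes, for a fixed $r$. Unit disk graphs are an example. The next result needs no geometric representation.

\begin{theorem}
Fix $\di\ge2$ and $r$. On networks of bounded independence, round weighting has a polynomial time approximation scheme, and \cwgp\ without release dates can be solved within $(1+\eps)\mathrm{OPT}+O(n^2/\eps)$ in deterministic polynomial time.
\end{theorem}
\begin{proof}
A ball of radius $i+1$ is covered by the balls of radius $2$ around a maximal independent set of the concentric ball of radius $i$. By induction, every ball of constant radius has bounded independence number.

We prove Lemma~\ref{lem:sep} for $\lambda=0$. Fix a maximal independent set $I$. The owner of a call is now a node of $I$ equal or adjacent to its sender. Since $\di\ge2$, the senders of a round are pairwise non-adjacent, so a node owns at most $r$ calls of a round. For $g\in I$, let $J_g$ be the smallest interval containing the values of $\varphi$ on the ball of radius $\di+2$ around $g$. It contains the span of each call owned by $g$. Interfering calls have senders within distance $\di+1$, so the intervals of their owners meet.

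The ball around $g$ contains a call that lowers $\varphi$ by at least $|J_g|/(2\di+4)$. Choose one such call for each $g$. Each interferes with $O(1)$ of the others, so they split into $O(1)$ rounds. Either one of these rounds violates \eqref{eq:dual}, or $\sum_g|J_g|=O(1)$. In the second case, keep and discard intervals as before, which gives $|\mathcal B|=O(1/K)$. The dynamic program and the final bound then apply with every call treated as long. Lemma~\ref{lem:lp} and Theorem~\ref{thm:frac} follow unchanged.

For \cwgp, take a basic fractional schedule of length $T\le(1+\eps)\mathrm{OPT}$. It uses at most $n$ rounds. Let $N=\lceil n/\eps\rceil$, and form a period that repeats each round $M$ exactly $\lceil x_M/N\rceil$ times. Decompose the flow into simple paths, dropping cycles. In each of the first $N$ periods, start a $1/N$ fraction of every path, and advance it by one hop per period. This is a feasible fractional flow in the time-expanded network of $N+n$ periods. That network has integer capacities and supplies, so it also has an integral flow. We obtain a schedule of at most $(N+n)(T/N+n)\le(1+\eps)T+O(n^2/\eps)$ rounds, and rescale $\eps$.
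\end{proof}

\section{Conclusion}

For interference radius one, large complete bipartite subgraphs are the only obstacle to near-optimal gathering in graph classes closed under subgraphs. In their absence an efficient algorithm can use all but an $\eps$ fraction of the capacity, while keeping flow times within a constant factor of optimal. By Theorem~\ref{thm:one}, the fraction $\eps$ cannot be reduced to zero.

Several questions remain. Our scheme for \cwgp\ is asymptotic, and we do not know whether its additive term can be removed on $t$-sparse networks. The iterated thresholds in the rounding make our constants grow like a tower in $1/\eps$; a polynomial competitive ratio, ideally from a distributed algorithm, would be much more useful. For $\di\ge2$ sparsity amounts to bounded degree, and a classification like Corollary~\ref{cor:dich} is open.

\end{document}
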